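\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}\begin{document}

\title{Minimum number of faces of polytopes with no large simplex face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $d$-polytope with no simplex face of dimension greater than $s$ has at least $(2^{s+1}-1)^{d/s}$ nonempty faces, with equality only for a product of $s$-simplices. Such a polytope also has at least $d+\lceil d/s\rceil$ facets, which is sharp for all $d$ and $s$, and at least $(1+1/s)^d$ vertices. For $s=1$ these are the bounds of Blind and Blind for polytopes without triangles. It follows that every $d$-polytope with $v$ vertices has a simplex face with at least $d/\ln v$ vertices; for $d^2\le v\le 2^d$, this is best possible up to a constant factor.
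\end{abstract}

\maketitle

\section{Background: simplex faces, examples and neighbourliness}

Our subject is the relation between the number of faces of a polytope and the size of its largest simplex face. We regard a polytope $P$ as a face of itself, and write $d$ for its dimension, $f_k(P)$ for its number of $k$-faces, and $t(P)$ for its total number of nonempty faces. The largest dimension of a face of $P$ which is a simplex is denoted by $s(P)$. Note that $s(G)\le s(P)$ for every nonempty face $G$. We do not assume that our polytopes are simple or simplicial.

Gr\"unbaum \cite[Sec.~10.2]{Gru03} asked for the least number of $k$-faces of a $d$-polytope with $v$ vertices, and conjectured the answer for $v\le2d$. For edges, Pineda-Villavicencio, Ugon and Yost solved this problem when $v\le 2d+1$ \cite{PUY19} and when $v=2d+2$ \cite{PUY22}. Xue \cite{Xue21} proved the whole conjecture, and Pineda-Villavicencio and Wang \cite{PW25} have reached $v\le3d-1$. The standard minimisers in these papers are the multifold pyramids over simplicial prisms, their truncations at a simple vertex, and the polytope $A_d$ of \cite{PUY22}. Each of them has a simplex face of dimension $d-2$ or more.

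One may ask whether a polytope with few faces is forced to contain a large simplex, and how many faces are needed to avoid one. The extreme case of this question is a conjecture of Kupitz, which was proved by Blind and Blind.

\begin{theorem}[\cite{BB90}]\label{thm:BB}
A $d$-polytope $P$ with $s(P)=1$, i.e.\ with no triangular face, has at least $\binom dk2^{d-k}$ faces of dimension $k$. In particular it has at least $2^d$ vertices, $2d$ facets and $3^d$ nonempty faces.
\end{theorem}

Here we treat every value of $s(P)$. The closest earlier work that we know of, for larger $s$, concerns simplicial complexes with no large missing faces. Nevo \cite{Nev09} and Goff, Klee and Novik \cite{GKN11} proved lower bound theorems for these, in which the minimisers are joins of boundaries of simplices. In dual form, their results apply to simple polytopes, under a hypothesis stronger than ours. The question is also related to Kalai's conjecture \cite{Kal90} that every polytope of sufficiently high dimension has a $k$-face which is a simplex or a combinatorial cube; see \cite{DFGLZ26} for recent work on this.

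Two families of examples will show how good our bounds are. Let $T_r$ denote an $r$-simplex. Given $d=qs+r$ with $0\le r<s$, denote by $\Pi_{d,s}$ the product of $q$ copies of $T_s$ and one copy of $T_r$.

\begin{rmk}[Faces of $\Pi_{d,s}$]\label{rmk:product}
The $d$-polytope $\Pi_{d,s}$ is simple, and its nonempty faces are the products of nonempty faces of the factors. Hence
\begin{itemize}
\item $s(\Pi_{d,s})\le s$;
\item it has $d+\lceil d/s\rceil$ facets;
\item if $s$ divides $d$, it has $(2^{s+1}-1)^{d/s}$ nonempty faces, and
$$f_k(\Pi_{d,s})\le\binom{d+d/s}{d-k}\le\binom dk\Big(1+\frac{d}{s(k+1)}\Big)^{d-k}.$$
\end{itemize}
\end{rmk}

For $1\le j\le d$, denote by $K_{d,j}$ the convex hull of $j$ cubes, centred at the origin and lying in complementary subspaces of $\mathbb R^d$, whose dimensions are as nearly equal as possible.

\begin{rmk}[Faces of $K_{d,j}$]\label{rmk:cubes}
A proper face of $K_{d,j}$ is a join of proper, possibly empty, faces of the cubes. Hence
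\begin{itemize}
\item every simplex face has at most $2j$ vertices;
\item $K_{d,j}$ has at most $j2^{\lceil d/j\rceil}$ vertices.
\end{itemize}
For $s\le d$, the choice $j=\lfloor (s+1)/2\rfloor$ gives a $d$-polytope $P$ with $s(P)\le s$ and at most $(s+1)4^{d/s}$ vertices.
\end{rmk}

We finish this section with two standard facts. For the first, recall that the interval between two faces $E\subset G$ is the face lattice of a polytope, the quotient $G/E$.

\begin{lemma}\label{lem:extend}
Let $F$ be a facet of a polytope $G$. For each nonempty face $E$ of $F$ there is a face $E^+$ of $G$ with $E^+\cap F=E$ and $\dim E^+=\dim E+1$.
\end{lemma}

\begin{proof}
Choose a vertex of $G/E$ outside its facet $F/E$.
\end{proof}

We always fix one choice of $E^+$ for each $E$. The map $E\mapsto E^+$ is then injective, and no $E^+$ lies in $F$.

A polytope is {\it $i$-neighbourly} if every set of at most $i$ vertices is the vertex set of a proper face.

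\begin{lemma}[{see \cite[Sec.~7.1]{Gru03}}]\label{lem:radon}
In an $i$-neighbourly polytope, every face which is not a simplex has dimension at least $2i$.
\end{lemma}

\begin{proof}
If such a face has dimension $e$, then by Radon's theorem some $e+2$ of its vertices can be split into two sets whose convex hulls meet. Neither set is the vertex set of a face, so each has at least $i+1$ members.
\end{proof}

\section{Polytopes with no large simplex face}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d,s\ge1$, and let $P$ be a $d$-polytope with no simplex face of dimension greater than $s$. Then the following hold.
\begin{enumerate}[(i)]
\item $P$ has at least $(1+1/s)^d$ vertices.
\item $P$ has at least $d+\lceil d/s\rceil$ facets.
\item $P$ has at least $\binom dk\big(1+\frac1{5s}\big)^{d-k}$ faces of dimension $k$, for $0\le k\le d$.
\item $P$ has at least $(2^{s+1}-1)^{d/s}$ nonempty faces. Equality holds if and only if $s$ divides $d$ and $P$ is combinatorially equivalent to $\Pi_{d,s}$.
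\end{enumerate}
\end{theorem}

By Remark \ref{rmk:product}, part (ii) is sharp for all $d$ and $s$. The same remark shows that, when $k$ is at least a fixed fraction of $d$, at most the constant $\frac15$ in (iii) can be improved. By (i) and Remark \ref{rmk:cubes}, the least possible number of vertices lies between $2^{d/s}$ and $(s+1)4^{d/s}$ whenever $s\le d$.

The proof rests on finding $s+1$ or fewer facets with no common vertex. For $s=1$ this is the existence of two disjoint facets, which underlies Theorem \ref{thm:BB}. For a simple polytope it is familiar from wall-crossing, as in \cite{McM93}: move a facet inwards until it meets a vertex, and a simplex face collapses. In an arbitrary polytope the collapsing faces are merely pyramids, whose bases might be cubes. We overcome this by proving a statement about halfspaces, which can be passed down to a vertex figure. Its form was suggested by the theorem that a hyperplane cannot bisect all the $\lfloor d/2\rfloor$-faces of a $d$-polytope \cite{BBC90}.

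In the next lemma, the empty face counts as a simplex with no vertices, and as the only facet of a point.

\begin{lemma}\label{lem:halfspace}
Let $P$ be a nonempty polytope, and $\varphi$ an affine function which is nonzero at every vertex. Then, for some $p\ge0$, the polytope $P$ has both
\begin{enumerate}[(a)]
\item a simplex face with exactly $p$ vertices, at all of which $\varphi$ is negative, and
\item $p$ facets such that $\varphi$ is positive at every vertex which lies in all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ is positive at every vertex, take $p=0$. If $P$ is a point at which $\varphi$ is negative, take $p=1$. We proceed by induction on the dimension, assuming that $\dim P\ge1$ and that $\varphi$ is negative at some vertex.

Choose a facet $F$ which misses such a vertex, and an affine function $\ell$ which is zero on $F$ and positive on $P\setminus F$. Perturbing $\varphi$ without changing its sign at any vertex, we may assume that the ratios $\varphi(u)/\ell(u)$ are distinct for distinct vertices $u\notin F$. Let $w$ be the vertex with the smallest ratio, so that $\varphi(w)<0$, and put
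$$\psi=\varphi-\frac{\varphi(w)}{\ell(w)}\,\ell.$$
Then $\psi(w)=0$, $\psi$ is positive at every other vertex outside $F$, and $\psi=\varphi$ on $F$.

Realise the vertex figure $P/w$ as the intersection of $P$ with a hyperplane separating $w$ from the other vertices. At the vertex of $P/w$ lying on an edge $[w,a]$, the sign of $\psi$ is that of $\psi(a)$, which is nonzero. So the induction hypothesis applies to $P/w$ and $\psi$, giving a simplex face with $q$ vertices, and $q$ facets, for some $q\ge0$. We show that $p=q+1$ works for $P$.

The simplex face of $P/w$ corresponds to a $q$-face $D$ of $P$ with exactly $q$ edges $[w,a_1],\dots,[w,a_q]$ at $w$, where each $\psi(a_j)<0$. Hence each $a_j$ lies in $F$, and $\varphi(a_j)<0$. Every point $z$ of $D$ has the form $w+\sum_j\lambda_j(a_j-w)$ with all $\lambda_j\ge0$, and
$$0\le\ell(z)=\Big(1-\sum_j\lambda_j\Big)\ell(w).$$
Thus $\sum_j\lambda_j\le1$, and $D$ is the simplex with vertices $w,a_1,\dots,a_q$. This proves (a).

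The $q$ facets of $P/w$ correspond to facets $F_1,\dots,F_q$ of $P$ containing $w$. Let $G$ be their intersection, with $G=P$ if $q=0$. Then $\psi$ increases strictly along every edge of $G$ leaving $w$, so $\psi$ is positive on $G\setminus\{w\}$. A vertex of $G\cap F$ is different from $w$, and at such a vertex $\varphi=\psi>0$. So the facets $F,F_1,\dots,F_q$ satisfy (b).
\end{proof}

Taking $\varphi=-1$ gives what we want.

\begin{corollary}\label{cor:cover}
Every polytope $P$ of positive dimension has a family of at most $s(P)+1$ facets with no common vertex.
\end{corollary}

If $P$ is not simple, these facets may intersect in faces of unexpectedly low dimension. To deal with this, call a family $F_0,\dots,F_i$ of facets of a $d$-polytope {\it regular} if, for each $j$ with $1\le j\le i$, any $j$ of them intersect in a nonempty face of dimension $d-j$. For such a family we write
$$Z=F_0\cap\dots\cap F_i,\qquad U_j=\bigcap_{l\ne j}F_l\quad(0\le j\le i).$$
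Each $U_j$ has dimension $d-i$ and contains $Z$. Note that any two facets form a regular family.

\begin{lemma}\label{lem:regular}
Let $P$ be a $d$-polytope with $d\ge1$ and $s(P)\le s$. Then $P$ has a regular family $F_0,\dots,F_i$, with $1\le i\le s$, such that either
\begin{enumerate}[(a)]
\item $Z$ is empty, or
\item $Z$ is nonempty, $i\le s-1$ and $\dim Z\le d-2i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the dual of $P$, and let $i\ge1$ be the largest integer for which $Q$ is $i$-neighbourly. By Corollary \ref{cor:cover}, some set of at most $s+1$ vertices of $Q$ lies in no proper face. Hence $i\le s$. Choose a set $\sigma$ of $i+1$ vertices of $Q$ which is not the vertex set of a proper face. If $i=s$, we can and do choose the set just mentioned.

Each proper subset of $\sigma$ is the vertex set of a proper face, and this face is a simplex by Lemma \ref{lem:radon}. So the facets of $P$ corresponding to $\sigma$ form a regular family. Let $G$ be the smallest face of $Q$ containing $\sigma$. If $G=Q$, then $Z$ is empty. Otherwise $i<s$, and $G$ is not a simplex, because $\sigma$ is not the vertex set of a face of $G$. Lemma \ref{lem:radon} then gives $\dim Z=d-1-\dim G\le d-2i-1$.
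\end{proof}

Next we sort the faces of $P$ according to the members of a regular family that contain them, much as one does for complexes with a small missing face \cite{Nev09,GKN11}. The {\it type} of a nonempty face $E$ is the set $\{l:E\subset F_l\}$. A collection $\mathcal A$ of nonempty faces is {\it closed} if every face containing a member of $\mathcal A$ also belongs to $\mathcal A$. We write $\mathcal A(G)$ for the number of members of $\mathcal A$ contained in a face $G$. By Lemma \ref{lem:extend}, for closed $\mathcal A$ and nonempty faces $G'\subset G$,
\begin{equation}\label{eq:double}
\mathcal A(G)\ge2^{\dim G-\dim G'}\mathcal A(G').
\end{equation}

\begin{lemma}\label{lem:types}
Let $F_0,\dots,F_i$ be a regular family of facets of $P$.
\begin{enumerate}[(i)]
\item Let $S$ be a proper subset of $\{0,\dots,i\}$, and let $l\in S$. There is an injection $E\mapsto E^+$, from the faces of type $S$ to those of type $S\setminus\{l\}$, with $E^+\cap F_l=E$ and $\dim E^+=\dim E+1$.
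\item If $\mathcal A$ is closed, and $u=\min_j\mathcal A(U_j)$, then $\mathcal A$ has at least $u-\mathcal A(Z)$ members of each type other than $\{0,\dots,i\}$. Consequently
$$\mathcal A(P)\ge\mathcal A(Z)+(2^{i+1}-1)\big(u-\mathcal A(Z)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $F_S=\bigcap_{m\in S}F_m$, with $F_\emptyset=P$. By regularity, $F_S$ is a facet of $F_{S\setminus\{l\}}$, so we may apply Lemma \ref{lem:extend} to this pair. If $E$ has type $S$, then $E^+$ lies in $F_{S\setminus\{l\}}$ but not in $F_l$. Nor does it lie in any $F_m$ with $m\notin S$, since $E$ does not.

(ii) The faces of type $\{0,\dots,i\}\setminus\{j\}$ are the faces of $U_j$ not contained in $Z$. Each of the $2^{i+1}-1$ proper subsets of $\{0,\dots,i\}$ is obtained from one of these types by deleting elements, and the injections in (i) preserve membership of $\mathcal A$.
\end{proof}

We are now ready for the proof of Theorem \ref{thm:main}. Each part goes by induction on $d$, using the fact that the hypothesis is inherited by faces. Parts (i), (iii) and (iv) are trivially true for a point.

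\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
By Corollary \ref{cor:cover}, there are at most $s+1$ facets such that no nonempty face lies in all of them. So for each $k$, one of these facets, say $F$, fails to contain at least $f_k(P)/(s+1)$ of the $k$-faces. This means that
\begin{equation}\label{eq:step}
f_k(P)\ge\Big(1+\frac1s\Big)f_k(F).
\end{equation}
Taking $k=0$ proves (i).

Part (ii) is trivial for $d\le s$. Suppose that $d>s$, and take the family given by Lemma \ref{lem:regular}. Then $U_0$ has dimension $d-i\ge1$. Every facet of $U_0$ is its intersection with a facet of $P$ other than $F_1,\dots,F_i$. The facet $F_0$ contributes none, because $U_0\cap F_0=Z$ is either empty or of dimension at most $d-i-2$. Hence, by induction,
$$f_{d-1}(P)\ge(i+1)+(d-i)+\Big\lceil\frac{d-i}{s}\Big\rceil\ge d+\Big\lceil\frac ds\Big\rceil.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
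Put $\delta=1/(5s)$ and $\beta=1+\delta$. If $d\le s$, then
$$f_k(P)\ge\binom{d+1}{k+1}=\binom dk\prod_{j=k+1}^d\Big(1+\frac1j\Big)\ge\binom dk\beta^{d-k}.$$
The case $k=d$ is also trivial. So assume that $d>s$ and $k<d$, and put $\kappa=k/d$.

{\bf Case 1: $\kappa\le4/(5s+5)$.}
Here $(1+1/s)(1-\kappa)\ge\beta$. By \eqref{eq:step} and induction,
$$f_k(P)\ge\Big(1+\frac1s\Big)\binom{d-1}k\beta^{d-1-k}=\Big(1+\frac1s\Big)(1-\kappa)\binom dk\beta^{d-1-k}\ge\binom dk\beta^{d-k}.$$

{\bf Case 2: $\kappa>4/(5s+5)$.}
For a face $G$, let $f(G)=\sum_{m\ge0}f_m(G)x^m$, which is zero if $G$ is empty. Write $\succeq$ for coefficientwise comparison of polynomials, and put $y=1+x$ and $b=\beta+x$. The induction hypothesis says that $f(G)\succeq b^{\dim G}$ for each nonempty proper face $G$.

Take the family given by Lemma \ref{lem:regular}, and let $N_S=\sum x^{\dim E}$, summed over the faces $E$ of type $S$. Write $S_j=\{0,\dots,i\}\setminus\{j\}$, so that $N_{S_j}=f(U_j)-f(Z)$. Choose a facet $G$ of $U_j$ containing $Z$. By Lemma \ref{lem:extend}, the faces of $U_j$ not in $G$ contribute at least $xf(G)$ to $N_{S_j}$. If $Z$ is nonempty, it is a facet of some face of $G$, so the faces of $G$ not in $Z$ contribute at least $xf(Z)$. Thus
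$$N_{S_j}\succeq x\big(b^{d-i-1}+f(Z)\big).$$

Lemma \ref{lem:types}(i) gives $N_S\succeq x^{i-|S|}N_{S_j}$ whenever $S\subset S_j$. So the types not containing $0$ contribute at least $y^i\big(f(U_0)-f(Z)\big)$ to $f(P)$. The proper subsets of $\{0,\dots,i\}$ containing $0$ contribute at least $(y^i-1)\big(b^{d-i-1}+f(Z)\big)$. The one remaining type contributes $f(Z)$. On adding, the terms in $f(Z)$ cancel, and we obtain
$$f(P)\succeq y^ib^{d-i}+(y^i-1)b^{d-i-1}.$$

Since $b-y=\delta$, we have $i\delta b^{i-1}\succeq b^i-y^i$, and hence $y^ib^{d-i}+i\delta b^{d-1}\succeq b^d$. It is therefore enough to show that the coefficient of $x^k$ in $(y^i-1)b^{d-i-1}$ is at least that in $i\delta b^{d-1}$. As $y^i-1\succeq\beta^{-i}(b^i-\beta^i)$, the former coefficient is at least
$$\beta^{-i}\beta^{d-1-k}\left[\binom{d-1}k-\binom{d-1-i}k\right].$$
Now $\binom{d-1-i}k\big/\binom{d-1}k\le(1-\kappa)^i\le1/(1+i\kappa)$. So it suffices to check that $\kappa/(1+i\kappa)\ge\delta\beta^i$. Since $i\le s$, we do have
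$$\frac{\kappa}{1+i\kappa}\ge\frac4{9s+5}\ge\frac2{7s}>\frac{e^{1/5}}{5s}\ge\delta\beta^i.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Put $\tau_i=(2^{i+1}-1)^{1/i}$ and $\tau=\tau_s$. The function $i\mapsto\ln(2^{i+1}-1)$ is strictly concave and vanishes at $0$, so $\tau_i$ is strictly decreasing. We must show that $t(P)\ge\tau^d$. Unless otherwise stated, Lemma \ref{lem:types} and \eqref{eq:double} are applied to the collection of all nonempty faces.

{\bf Case 1: Some regular family $F_0,\dots,F_i$ with $i\le s$ has empty intersection.}

By Lemma \ref{lem:types}(ii) and induction,
$$t(P)\ge(2^{i+1}-1)\tau^{d-i}=\tau_i^i\tau^{d-i}\ge\tau^d.$$

Suppose that equality holds. Then $i=s$, and there are exactly $\tau^{d-s}$ faces of each type other than $\{0,\dots,s\}$. In particular $t(U_j)=\tau^{d-s}$, so by induction each $U_j$ is a point or a product of $s$-simplices. Moreover the injections of Lemma \ref{lem:types}(i) are bijections, so every face of type $S$ has dimension at least $s-|S|$.

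It follows that each vertex $w$ has a type $S$ with $|S|=s$, and so lies in some $U_j$. An edge at $w$ has type $S$, or $S\setminus\{l\}$ for some $l\in S$. There are $d-s$ edges of the first kind, as $U_j$ is simple. An edge of type $S\setminus\{l\}$ at $w$ meets $F_l$ in $w$, so it can only be $w^+$. Thus $w$ has degree $d$, and $P$ is simple.

The facets containing $w$ are the $F_m$ with $m\ne j$, together with a set $\rho$ of $d-s$ others. For $l\ne j$, follow the edge at $w$ which leaves $F_l$. Its other end lies in $s$ of the facets $F_0,\dots,F_s$, so the facets containing that end are the $F_m$ with $m\ne l$, together with $\rho$. Hence the sets $\rho$ that occur do not depend on $j$, and the vertex-facet incidences of $P$ are those of $T_s\times U_0$. So $s$ divides $d$, and $P$ is combinatorially equivalent to $\Pi_{d,s}$. The converse is in Remark \ref{rmk:product}.

By Corollary \ref{cor:cover}, Case 1 always applies when $s=1$. In the other two cases we show that $t(P)>\tau^d$.

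{\bf Case 2: There is no such family, and $s\ge3$.}

The family given by Lemma \ref{lem:regular} has $Z\ne\emptyset$, $i\le s-1$ and $\dim U_j-\dim Z\ge i+1$. Let $u=\min_jt(U_j)$, so that $u\ge\tau^{d-i}$. By \eqref{eq:double}, $t(Z)\le2^{-i-1}u$. Lemma \ref{lem:types}(ii) now gives
$$t(P)\ge(2^{i+1}-1)u-(2^{i+1}-2)t(Z)\ge g_iu,\qquad\text{where }g_i=2^{i+1}-2+2^{-i}.$$
It remains to check that $g_i>\tau^i$. For $i=1,2$ we have $g_i=(5/2)^i$, while $\tau\le15^{1/3}<5/2$. For $i\ge3$ we use $s\ge i+1$, the inequality $2^{-a}\le1-a/2$ for $0\le a\le1$, and $2^i\ge2i+2$, to get
$$\tau^i<2^{i+i/s}\le2^{i+1}\,2^{-1/(i+1)}\le2^{i+1}\Big(1-\frac1{2i+2}\Big)\le2^{i+1}-2<g_i.$$

{\bf Case 3: There is no such family, and $s=2$.}

Here $\tau=\sqrt7$. No two facets are disjoint, so Corollary \ref{cor:cover} gives three facets $F_0,F_1,F_2$ with no common vertex. They do not form a regular family. After relabelling, $Z=F_0\cap F_1$ is therefore nonempty and of dimension at most $d-3$. Write $z=t(Z)$. Lemma \ref{lem:types}(ii), applied to the regular family $F_0,F_1$, gives
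\begin{equation}\label{eq:first}
t(P)\ge3\tau^{d-1}-2z.
\end{equation}

Now let $\mathcal A$ be the closed collection of faces which meet $Z$. Then $\mathcal A(Z)=z$, and \eqref{eq:double} shows that $\mathcal A(F_0)$ and $\mathcal A(F_1)$ are both at least $4z$. By Lemma \ref{lem:types}(ii) again, $\mathcal A(P)\ge z+3(4z-z)=10z$. No member of $\mathcal A$ lies in $F_2$, so
\begin{equation}\label{eq:second}
t(P)\ge\tau^{d-1}+10z.
\end{equation}
Adding five times \eqref{eq:first} to \eqref{eq:second} yields $t(P)\ge\frac83\tau^{d-1}$, and $\frac83>\sqrt7$.
\end{proof}

We note that Theorem \ref{thm:BB} was not used above. In fact it follows from Corollary \ref{cor:cover} and Lemma \ref{lem:extend}, since two disjoint facets $F_0,F_1$ give $f(P)\succeq(1+x)f(F_0)+f(F_1)$.

\section{Polytopes with few vertices or few faces}

We return to the question of what a small number of faces forces. The first consequence of Theorem \ref{thm:main} applies to every polytope.

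\begin{corollary}\label{cor:vertices}
For $d\ge2$, every $d$-polytope with $v$ vertices has a simplex face with at least $d/\ln v$ vertices. Conversely, if $d^2\le v\le2^d$, there is a $d$-polytope with at most $v$ vertices in which every simplex face has fewer than $9d/\ln v$ vertices.
\end{corollary}

\begin{proof}
With $s=s(P)$, Theorem \ref{thm:main}(i) gives $\ln v\ge d\ln(1+1/s)\ge d/(s+1)$.

For the converse, put $n=\lfloor\frac12\log_2v\rfloor$ and $j=\lceil d/n\rceil$. Then $\frac14\log_2v\le n\le d/2$. By Remark \ref{rmk:cubes}, $K_{d,j}$ has at most $j2^n\le d\sqrt v\le v$ vertices, and each of its simplex faces has at most $2j\le3d/n\le12d/\log_2v<9d/\ln v$ vertices.
\end{proof}

Since a simplex face gives a clique, we also obtain a necessary condition for a graph to be polytopal.

\begin{corollary}
If a graph with $v$ vertices and clique number $\omega$ is the graph of a $d$-polytope, where $d\ge1$, then $v\ge\big(\frac{\omega}{\omega-1}\big)^d$. In particular $d\le\omega\ln v$.
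\end{corollary}

If the total number of faces is within a constant factor of that of a simplex, then there must be a simplex face whose dimension is linear in $d$.

\begin{corollary}
A $d$-polytope with $d\ge1$ and at most $2^{d+a}$ nonempty faces has a simplex face of dimension at least $0.58\,d/a$.
\end{corollary}

\begin{proof}
Let $s=s(P)$. Since $2^{s+1}-1\ge\frac32\,2^s$, Theorem \ref{thm:main}(iv) gives $a\ge(d/s)\log_2\frac32$.
\end{proof}

For $k\ge2$, Theorem \ref{thm:main} shows that a $d$-polytope has a $k$-simplex as a face if it has any one of the following:
\begin{itemize}
\item fewer than $\big(\frac k{k-1}\big)^d$ vertices;
\item fewer than $\frac k{k-1}d$ facets;
\item fewer than $(2^k-1)^{d/(k-1)}$ nonempty faces.
\end{itemize}
Thus the conclusion of Kalai's conjecture holds for all such polytopes. By duality, every $d$-polytope with fewer than $\big(\frac k{k-1}\big)^d$ facets has a $k$-simplex as a quotient. We have not proved Kalai's conjecture in general, as our arguments produce simplices but not cubes.

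Nor have we found the best constants in Theorem \ref{thm:main}(i) and (iii). For large $s$ and $d$, the polytopes of Remark \ref{rmk:cubes} have far fewer vertices than $\Pi_{d,s}$, so one polytope cannot be expected to minimise all the face numbers, as the cube does when $s=1$. We therefore ask two separate questions.

\medskip\noindent{\bf Question 1.} For odd $s$, does every $d$-polytope with $s(P)\le s$ have at least $2^{2d/(s+1)}$ vertices? The polytopes $K_{d,(s+1)/2}$ show that no larger exponential rate is possible.

\medskip\noindent{\bf Question 2.} When $s$ divides $d$, for which $k$ does $\Pi_{d,s}$ minimise $f_k$ among the $d$-polytopes with $s(P)\le s$?

\begin{thebibliography}{99}

\bibitem{BBC90} K. Bezdek, T. Bisztriczky and R. Connelly, On hyperplanes and polytopes, \emph{Monatsh. Math.} 109 (1990), 39--48.

\bibitem{BB90} G. Blind and R. Blind, Convex polytopes without triangular faces, \emph{Israel J. Math.} 71 (1990), 129--134.

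\bibitem{DFGLZ26} J. A. De Loera, E. X. Fang, S. Guo, J. Lu and H. Zheng, On unavoidable faces of high-dimensional polytopes, arXiv:2609.00397.

\bibitem{GKN11} M. Goff, S. Klee and I. Novik, Balanced complexes and complexes without large missing faces, \emph{Ark. Mat.} 49 (2011), 335--350.

\bibitem{Gru03} B. Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Springer, New York, 2003.

\bibitem{Kal90} G. Kalai, On low-dimensional faces that high-dimensional polytopes must have, \emph{Combinatorica} 10 (1990), 271--280.

\bibitem{McM93} P. McMullen, On simple polytopes, \emph{Invent. Math.} 113 (1993), 419--444.

\bibitem{Nev09} E. Nevo, Remarks on missing faces and generalized lower bounds on face numbers, \emph{Electron. J. Combin.} 16(2) (2009), R8.

\bibitem{PUY19} G. Pineda-Villavicencio, J. Ugon and D. Yost, Lower bound theorems for general polytopes, \emph{European J. Combin.} 79 (2019), 27--45.

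\bibitem{PUY22} G. Pineda-Villavicencio, J. Ugon and D. Yost, Minimum number of edges of polytopes with $2d+2$ vertices, arXiv:2005.06746.

\bibitem{PW25} G. Pineda-Villavicencio and J. Wang, A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices, arXiv:2512.07456.

\bibitem{Xue21} L. Xue, A proof of Gr\"unbaum's lower bound conjecture for general polytopes, \emph{Israel J. Math.} 245 (2021), 991--1000.

\end{thebibliography}

\end{document}
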